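# Near-boundary vortices of the Ginzburg–Landau functional with prescribed degrees: existence, number and position

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the Ginzburg–Landau energy in a smooth planar domain with any number of holes, prescribing the boundary degrees and the approximate bulk degree. For small $\varepsilon$, the existence of a minimizer is decided by the sign of the boundary current of an explicit harmonic function, except in one borderline case. We count the vortices of the minimizers and locate them. They lie at distance $(\frac M2+o(1))\varepsilon^2/|\log\varepsilon|$ from the boundary, where $M$ is the extremal current. Near a nondegenerate extremum of the current they are arranged along the boundary as the zeros of a Hermite polynomial. We also show that global minimizers with vortices exist in some domains with two holes, and that the scale $\varepsilon^2/|\log\varepsilon|$ bounds the distance to the boundary of the zeros of every solution with bounded energy.

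## 1. Introduction

This article is about the vortices that the Ginzburg–Landau energy can hold when only the modulus and the degrees of the boundary trace are prescribed.

Let $\mathcal D\subset\mathbb R^2$ be a bounded connected $C^\infty$ domain, with outer boundary $\Gamma_0$ and inner boundaries $\Gamma_1,\dots,\Gamma_N$. We consider
$$E_\varepsilon(u)=\frac12\int_{\mathcal D}|\nabla u|^2+\frac1{4\varepsilon^2}\int_{\mathcal D}(1-|u|^2)^2
\quad\text{on}\quad\mathcal J=\{u\in H^1(\mathcal D,\mathbb C):|u|=1\text{ on }\partial\mathcal D\}.$$
Its critical points, called *solutions* below, satisfy
$$-\Delta u=\varepsilon^{-2}(1-|u|^2)u\ \text{ in }\mathcal D,\qquad |u|=1,\quad u\times\partial_\nu u=0\ \text{ on }\partial\mathcal D.$$
We use the following notation.

- $\nu$ is the outward normal to $\mathcal D$ and $\tau=\nu^\perp$. Thus the holes are oriented clockwise, unlike in [BR, DS].
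- $\deg u\in\mathbb Z^{N+1}$ has components $\deg_iu=\frac1{2\pi}\int_{\Gamma_i}u\times\partial_\tau u$, and $\mathcal J_P=\{u\in\mathcal J:\deg u=P\}$.
- $|k|=\sum_i|k_i|$ and $d(x)=\operatorname{dist}(x,\partial\mathcal D)$.
- $L=|\log\varepsilon|$ and $\lambda=\varepsilon^2/L$.

Under a Dirichlet condition, the number and position of the vortices of minimizers were determined in [BBH]. With prescribed degrees even existence is delicate, because $\mathcal J_P$ is not weakly closed. For one hole, degrees one and small $\varepsilon$, a global minimizer exists exactly when the capacity of $\mathcal D$ is at least $\pi$ [BM, BGR].

Berlyand and Rybalko [BR] obtained local minimizers with vortices for $N=1$ by also prescribing an *approximate bulk degree*. They showed that these vortices lie at distance $o(\varepsilon)$ from the boundary. Dos Santos [DS] extended the construction to $N\ge2$. Both papers assume inequalities between the degrees, and [BR] conjectures that for $N=1$ these are necessary. Nonexistence results for one hole are due to Misiats [Mi], Mironescu [M2] and Dos Santos and Rodiac [DR]. For the magnetic energy near the self-dual regime, near-boundary vortices were located in [BMR]. To our knowledge, the number and position of the vortices of the solutions in [BR, DS] were not known, even for $N=1$.

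Our answers involve one harmonic function. For $n\in\mathbb R^{N+1}$ with $\sum n_i=0$, let $h_n$ be harmonic in $\mathcal D$, constant on each $\Gamma_i$, zero on $\Gamma_0$, and such that $\int_{\Gamma_i}\partial_\nu h_n=2\pi n_i$. Put
$$j_n=\partial_\nu h_n,\qquad I(n)=\frac12\int_{\mathcal D}|\nabla h_n|^2,\qquad \mathcal Z=\Big\{n\in\mathbb Z^{N+1}:\sum n_i=0\Big\}.$$
For $n\in\mathcal Z$, the Dirichlet energy of $\mathbb S^1$-valued maps of degree $n$ has minimum $I(n)$. The minimizer $u_n$ satisfies $u_n\times\nabla u_n=\nabla^\perp h_n$ [BBH, Theorem I.1], so $j_n$ is its boundary current.

Let $\mathcal J_P^n$ be the set of maps in $\mathcal J_P$ whose approximate bulk degree (see Section 2) is within $1/3$ of $n$, and let $m_\varepsilon(P,n)=\inf_{\mathcal J_P^n}E_\varepsilon$. We set
$$k=P-n,\qquad M_i=\max_{\Gamma_i}\big(-\operatorname{sgn}(k_i)\,j_n\big).$$

**Theorem 1.** *Let $P\in\mathbb Z^{N+1}$ and $n\in\mathcal Z$.*

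*(i) If $M_i>0$ for every $i$ with $k_i\ne0$, then $m_\varepsilon(P,n)$ is attained for small $\varepsilon$. The minimizers are local minimizers of $E_\varepsilon$ in $\mathcal J$.*

*(ii) If $M_i<0$ for some $i$, or if $n=0\ne k$, then $m_\varepsilon(P,n)$ is not attained for small $\varepsilon$.*

*(iii) In case (i), for small $\varepsilon$ every minimizer has exactly $|k|$ zeros, all nondegenerate. Exactly $|k_i|$ of them are near $\Gamma_i$. Each of these has degree $\operatorname{sgn}k_i$ and lies at distance*
$$\Big(\frac{M_i}2+o(1)\Big)\frac{\varepsilon^2}{|\log\varepsilon|}$$
*from $\Gamma_i$. They accumulate only at points where $-\operatorname{sgn}(k_i)j_n=M_i$.*

*(iv) In case (i), suppose that along a sequence $\varepsilon\to0$ exactly $Q\geq1$ zeros converge to $x_*\in\Gamma_i$, and that $\beta=|\partial_\tau^2j_n(x_*)|\ne0$. Let $s_1<\dots<s_Q$ be the arclength coordinates of their projections on $\Gamma_i$, measured from $x_*$. Then*
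$$s_l=\big(\xi_l+o(1)\big)\Big(\frac{M_i\,\varepsilon^2}{\beta\,|\log\varepsilon|}\Big)^{1/4},$$
*where $\xi_1<\dots<\xi_Q$ are the zeros of the Hermite polynomial $H_Q(\xi)=(-1)^Qe^{\xi^2}\partial_\xi^Qe^{-\xi^2}$.*

If $n\neq0$, then $j_n$ cannot vanish identically on a component, by unique continuation, and its mean on $\Gamma_i$ has the sign of $n_i$. So (i) applies whenever $n\ne0$ and $k_in_i\le0$ for all $i$. This includes the hypotheses of [BR, DS]. For $N\ge2$, however, the criterion is geometric: on a component where $j_n$ changes sign, every $k_i$ is allowed. For $N=1$ the Hopf lemma shows that (i) and (ii) cover all cases, and (ii) is the nonexistence conjectured in [BR].

The next result assumes no minimality.

**Theorem 2.** *Let $N\ge0$ and $\Lambda>0$. There are $C,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, every solution with $E_\varepsilon(u)\le\Lambda$ satisfies $|u|\ge1/2$ on $\{d\ge C\varepsilon^2/|\log\varepsilon|\}$. If its approximate bulk degree is within $1/3$ of $0$, then $u$ is constant.*

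In particular, in a simply connected domain, the solutions of nonzero degree asked for in [DS] must have unbounded energy as $\varepsilon\to0$.

Theorem 1 also gives a criterion for global minimizers (Corollary 1), with the following consequences.

**Theorem 3.** *(a) Let $N=1$ and $P=(q,-p)$, so that $q,p$ are the counterclockwise degrees. For small $\varepsilon$, $\inf_{\mathcal J_P}E_\varepsilon$ is attained if and only if $p=q$ and $\operatorname{cap}(\mathcal D)\ge(2|p|-1)\pi$.*

*(b) There is a domain with two holes in which, for every $r\in\mathbb Z$ and all small $\varepsilon$, $E_\varepsilon$ has a global minimizer in $\mathcal J_{(1,-1,r)}$, and every such minimizer has exactly $|r|$ vortices.*

Part (a) overlaps with [BM, BGR, Mi, M2]. We know of no earlier example of the phenomenon in (b).

The main new tool is a sharp gradient bound for all solutions with bounded energy (Proposition 1). Combined with Pohozaev identities, it yields the distance of the vortices to the boundary, a constraint on their signs, and their mutual forces. The Blaschke test functions follow [BR, DS], and the splitting of the energy is that of [LM]. The description of Hermite zeros as an equilibrium is due to Stieltjes and Calogero [C].

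We do not decide attainment in the remaining case, where $n\neq0$ and the least $M_i$ with $k_i\neq0$ is exactly zero. Nor do we classify the local minimizers that fail to minimize in their class $\mathcal J_P^n$.

## 2. The approximate bulk degree

Let $V_i$ be harmonic, equal to $1$ on $\Gamma_i$ and to $0$ on the other components. For $N=1$, $\operatorname{cap}(\mathcal D)=\int|\nabla V_1|^2$. The approximate bulk degree $b(u)$ of [BR, DS] is, in our orientation,
$$b_i(u)=\frac1{2\pi}\int_{\mathcal D}\nabla^\perp V_i\cdot(u\times\nabla u).$$
Its components sum to zero, and $\mathcal J_P^n=\{u\in\mathcal J_P:|b_i(u)-n_i|\le\frac13,\ 1\le i\le N\}$.

**Lemma 1** ([BM, Lemma 1], [DS, Proposition 1 and Lemma 7]).

*(a) $b$ is weakly continuous on $\mathcal J$ and equals $\deg$ on $\mathbb S^1$-valued maps. As $\varepsilon\to0$, $\operatorname{dist}(b(u),\mathcal Z)\to0$ uniformly on $\{E_\varepsilon\le\Lambda\}$.*

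*(b) If $u^s\in\mathcal J_P$ and $u^s\rightharpoonup u$, then $\liminf E_\varepsilon(u^s)\ge E_\varepsilon(u)+\pi|P-\deg u|$.*

*(c) For $u\in\mathcal J$ and any $P$, there are $u^s\in\mathcal J_P$ with $u^s\rightharpoonup u$ and $\limsup E_\varepsilon(u^s)\le E_\varepsilon(u)+\pi|P-\deg u|$.*

**Lemma 2** (cf. [DS, Proposition 4]). *For small $\varepsilon$, every weak limit $u$ of a minimizing sequence in $\mathcal J_P^n$ is a local minimizer in $\mathcal J$, and*
$$E_\varepsilon(u)+\pi|P-\deg u|\le m_\varepsilon(P,n)\le I(n)+\pi|k|.\tag{2.1}$$

*Proof.* The inequalities follow from (b), and from (c) applied to $u_n$. By (a), the constraint on $b(u)$ is strict for small $\varepsilon$. If a map close to $u$ had lower energy, (c) would turn it into an element of $\mathcal J_P^n$ with energy below $m_\varepsilon(P,n)$. ∎

We prove Theorem 1 together with an expansion that holds in all cases. Put
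$$E_*(n)=I(n)-\frac{\varepsilon^2}4\int_{\mathcal D}|\nabla h_n|^4 .$$

**Theorem 4.** *For all $P$ and $n$, with $M_i^+=\max(M_i,0)$,*
$$m_\varepsilon(P,n)=E_*(n)+\pi|k|-\frac\pi2\,\lambda\sum_i|k_i|(M_i^+)^2+o(\lambda).$$

Let $F(n)=I(n)+\pi|P-n|$. Among the minimizers of $F$ on $\mathcal Z$, let $\mathcal N(P)$ consist of those for which $\int|\nabla h_n|^4$ is largest.

**Corollary 1.** *Let $\varepsilon$ be small. Every global minimizer in $\mathcal J_P$ lies in $\mathcal J_P^n$ for some $n\in\mathcal N(P)$. A global minimizer exists if Theorem 1(i) applies to every $n\in\mathcal N(P)$, and none exists if Theorem 1(ii) applies to every such $n$.*

*Proof.* By Lemma 1(a), maps of bounded energy in $\mathcal J_P$ lie in finitely many classes $\mathcal J_P^n$. By Theorem 4, the least $m_\varepsilon(P,n)$ occurs only for $n\in\mathcal N(P)$. ∎

**Proof of Theorem 3.** (a) Write $n=(e,-e)$. Then
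$$F=\frac{2\pi^2e^2}{\operatorname{cap}(\mathcal D)}+\pi(|q-e|+|p-e|).$$
For $e>0$, the Hopf lemma gives $j_n>0$ on $\Gamma_0$ and $j_n<0$ on $\Gamma_1$. So Theorem 1(i) applies if $e\ge\max(p,q)$, and (ii) applies otherwise. The case $e<0$ is symmetric. For $e=0$, (ii) applies unless $p=q=0$.

If $p\ne q$, each $e$ covered by (i) loses to its neighbour closer to $0$. If $p=q>0$, the only value covered by (i) that can minimize $F$ is $e=p$. By convexity it does so exactly when $\operatorname{cap}(\mathcal D)\ge(2p-1)\pi$, and it wins a tie with $p-1$ because its quartic integral is larger. The case $p=q<0$ is symmetric, and $p=q=0$ is trivial.

(b) Take an annular domain $A$ with $\operatorname{cap}(A)>\pi$ and a disc $B(x_0,\rho)\subset A$. Remove the closed concentric disc of radius $e^{-3}\rho$.

If $n_2\ne0$, then $I(n)\ge3\pi n_2^2$, so $F(n)\ge2\pi+\pi|r|$. If $n=(e,-e,0)$, then $F=e^2I_1+2\pi|e-1|+\pi|r|$. Here $I_1\le2\pi^2/\operatorname{cap}(A)<2\pi$, by restricting the minimizing map of $A$. Hence $\mathcal N(P)=\{(1,-1,0)\}$. The corresponding current has mean zero on $\Gamma_2$, so it changes sign there. Apply Corollary 1 and Theorem 1(iii). ∎

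## 3. Basic facts on solutions

We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $\varepsilon$. Balls are intersected with the domain. We fix a smooth nonincreasing $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Solutions are smooth up to the boundary and satisfy $|u|\le1$ [BM]. Put
$$v=\frac{1-|u|^2}2,\qquad W=\frac{v^2}{\varepsilon^2},\qquad J=Ju=\partial_1u\times\partial_2u,\qquad\kappa^2=\frac2{\varepsilon^2}.$$

**Lemma 3** ([M1]; see [DS, Lemma 1]). *For small $\varepsilon$, a solution with $E_\varepsilon(u)\le\Lambda$ satisfies $v\le C\varepsilon^2/d^2$ and $|D^su|\le C_s/d^s$, with constants depending only on $\Lambda$, $\mathcal D$ and $s$.*

The current is divergence free and tangent to the boundary. So $u\times\nabla u=\nabla^\perp h$, with $h$ constant on each $\Gamma_i$ and zero on $\Gamma_0$. Direct computation gives
$$\Delta h=2J,\qquad-\Delta v+\kappa^2|u|^2v=|\nabla u|^2,\qquad|u|^2|\nabla u|^2=|\nabla v|^2+|\nabla h|^2.\tag{3.1}$$
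Let $G$ and $G_\kappa$ be the Dirichlet Green operators of $-\Delta$ and $-\Delta+\kappa^2$. Since $2\pi b_i=\int\nabla V_i\cdot\nabla h$, we have
$$h=h_{b}-2G[J],\qquad v=G_\kappa\big[|\nabla u|^2+4W\big],\qquad 0\le v\le G[|\nabla u|^2],\tag{3.2}$$
where $b=b(u)$.

We use the standard bounds
$$G(x,x')\lesssim\log\Big(1+\frac{d(x)d(x')}{|x-x'|^2}\Big)\lesssim\frac{d(x)}{|x-x'|},\qquad|\nabla_xG|\lesssim\min\Big\{\frac1{|x-x'|},\frac{d(x')}{|x-x'|^2}\Big\},\tag{3.3}$$
together with $0\le G_\kappa\le G$ and $G_\kappa[1]\lesssim\varepsilon d$. Moreover,
$$G_\kappa(x,x')=(1+o(1))\frac{d(x)d(x')}{\pi|x-x'|^2}\qquad\text{when }d(x')\ll|x-x'|\ll\varepsilon.\tag{3.4}$$
Indeed, after rescaling by $|x-x'|$ the domain tends to a half-plane and the mass tends to zero. The Green functions then converge smoothly up to the boundary, off the diagonal.

For $a\in\mathcal D$ let $\delta_a(x)=|x-a|+d(a)$ and $\psi_a=d(a)\,d/\delta_a^2\le1$. The following lemma is proved in Appendix A.

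**Lemma 4.** *Uniformly in $a$,*
$$G[\psi_a^{2/3}d^{-2}]\lesssim\psi_a^{2/3},\qquad G[\psi_a^{4/3}d^{-2}]\lesssim\psi_a .$$

Taking $a$ fixed shows that the same bounds hold with $d$ in place of $\psi_a$.

A *chart* at a boundary point is a conformal map $\Phi$ from a small half-disc in $\mathbb H=\{z=x+iy:y>0\}$ into $\mathcal D$. It is smooth up to the boundary, sends the diameter into $\partial\mathcal D$ and $0$ to the given point, and has $|\Phi'(0)|=1$. We keep the names of transported functions, with derivatives taken in the chart. The potential acquires the weight $\gamma=|\Phi'|^2$.

Let $S[f]=\nabla f\otimes\nabla f-\frac12|\nabla f|^2\mathrm{Id}$. For a compactly supported field $X$ tangent to the real axis, testing the equation with $X\cdot\nabla u$ gives the Pohozaev identity
$$\int S[u]:DX=\int W\operatorname{div}(\gamma X),\qquad\text{where }|u|^2S[u]=S[v]-S[h].\tag{3.5}$$
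There is no boundary term, since $\partial_xu\cdot\partial_yu=0$ on the axis.

## 4. Solutions with bounded energy

In this section $u=u_\varepsilon$ is a sequence of solutions with $\varepsilon\to0$ and $E_\varepsilon(u)\le\Lambda$. We pass to subsequences freely.

By Lemma 3, $u$ converges in $C^1_{\rm loc}$ and weakly in $H^1$ to an $\mathbb S^1$-valued map whose current is divergence free and tangent to the boundary. The limit is therefore a constant multiple of some $u_n$, and $b\to n$. We call $n$ the *bulk degree* of the sequence.

### 4.1. Bubbles

**Lemma 5.** *Let $d(x_\varepsilon)\to0$. In a chart at the projection of $x_\varepsilon$, the maps $z\mapsto u(d(x_\varepsilon)z)$ subconverge in $C^1_{\rm loc}(\mathbb H)$. The limit $U$ is a unimodular constant, a nonconstant finite Blaschke product, or the conjugate of such a product.*

*Proof.* Compactness follows from Lemma 3. The limit has finite Dirichlet energy, satisfies $|U|=1$ on $\mathbb R$, and satisfies $\int(U\times\nabla U)\cdot\nabla\varphi=0$ for all $\varphi\in C_c^\infty(\overline{\mathbb H})$.

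If $d(x_\varepsilon)/\varepsilon\to0$, then $U$ is harmonic. It is thus a critical point of the Dirichlet energy among maps with unimodular trace. These are exactly the maps listed ([BMRS, Lemma 3.5] or [MS, Theorem 4.25]).

Otherwise $|U|\equiv1$. When $d(x_\varepsilon)/\varepsilon\to\infty$, this follows from Lemma 3. When the ratio has a finite positive limit, apply (3.5) to $z$ times a logarithmic cut-off between the radii $\varepsilon^{1/2}$ and $\varepsilon^{1/4}$. Since $S[u]$ is trace free, this gives $\int_{|z|<\sqrt\varepsilon}W\lesssim1/L$, and again $|U|\equiv1$. The phase of $U$ is then harmonic, with finite energy and zero Neumann data. So it is constant. ∎

A *bubble* is a sequence $x_\varepsilon$ with a nonconstant limit. Two bubbles are distinct if $\psi_{x_\varepsilon}(x'_\varepsilon)\to0$. Distinct bubbles occupy disjoint regions, and each carries energy at least $\pi-o(1)$. After finitely many extractions we therefore obtain a family to which no bubble can be added along any subsequence.

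Transport back to $\mathcal D$ the zeros of the limit maps, with multiplicity. This gives points $a_1,\dots,a_K$ converging to points $a_l^*\in\partial\mathcal D$. Put $\sigma_l=1$ for a Blaschke product and $\sigma_l=-1$ for a conjugate, and
$$t_l=d(a_l),\qquad\delta_l=\delta_{a_l},\qquad\psi_l=\psi_{a_l},\qquad T=\max_lt_l,$$
with $T=0$ if $K=0$. Maximality means that
$$d(x_\varepsilon)+\sum_l\psi_l(x_\varepsilon)\to0\quad\Longrightarrow\quad(d|\nabla u|+v)(x_\varepsilon)\to0.\tag{4.1}$$
So all zeros lie in the bubbles. Counting degrees and energy gives
$$\deg_iu=n_i+\sum_{a_l^*\in\Gamma_i}\sigma_l,\qquad E_\varepsilon(u)\ge I(n)+\pi K-o(1).\tag{4.2}$$

For a Blaschke product $B$ with zeros $z_l$, the function $v_B=(1-|B|^2)/2$ satisfies $-\Delta v_B=|\nabla B|^2$. At infinity, $v_B=2y|z|^{-2}\sum\operatorname{Im}z_l+O(|z|^{-2})$. Green's formula gives
$$\int_{\mathbb H}y|\nabla B|^2=2\pi\sum\operatorname{Im}z_l.\tag{4.3}$$

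For a bubble $\alpha$, let $T_\alpha=\sum_{l\in\alpha}t_l$. Choose $l\in\alpha$ and define the *core* $C_\alpha=\{\psi_l\ge\eta_\varepsilon\}$. If $\eta_\varepsilon\to0$ slowly enough, the cores are disjoint, $\operatorname{diam}C_\alpha\le LT_\alpha$, and for $l\in\alpha$,
$$\int_{C_\alpha}d|\nabla u|^2=(2\pi+o(1))T_\alpha,\quad\int_{C_\alpha}d\,J=(\pi\sigma_l+o(1))T_\alpha,\quad\int_{\mathcal D\setminus C_\alpha}\frac{d\,t_l^2}{\delta_l^4}=o(t_l).\tag{4.4}$$

### 4.2. A pointwise estimate

**Proposition 1.** *Let $\omega=|b|+\sum_lt_l/\delta_l^2$. Then*
$$|\nabla u|\lesssim\omega,\qquad v\lesssim\min(d,\varepsilon)\,\omega .$$
*In particular $W\lesssim\omega^2$.*

*Proof.* Fix $\vartheta\in(0,1]$ and put $\psi=d(\omega+\vartheta)=(|b|+\vartheta)d+\sum\psi_l$. No constant below depends on $\vartheta$. The function $\psi$ is bounded, and it varies by a bounded factor on $B_x=B(x,d(x)/2)$.

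Given $\eta\in(0,1/4)$, there is $c_\eta>0$ such that, for small $\varepsilon$,
$$d|\nabla u|+v\le\eta\ \text{ on }B_x\qquad\text{whenever }\psi(x)\le c_\eta.$$
Near the boundary this is (4.1). On a compact subset of $\mathcal D$, $\psi$ can tend to zero only if $n=0$, and then $u$ tends to a constant in $C^1_{\rm loc}$.

Suppose $\psi(x)\le c_\eta$. Then $-\Delta v+v/\varepsilon^2\le|\nabla u|^2$ on $B_x$. The comparison principle gives, on $B(x,d(x)/4)$,
$$v\le\varepsilon^2\sup_{B_x}|\nabla u|^2+Ce^{-cd(x)/\varepsilon}\sup_{B_x}v.\tag{4.5}$$
On this smaller ball we thus have $|\Delta v|\lesssim\sup_{B_x}(|\nabla u|^2+v/d^2)$. Apply the interior gradient estimate to $v$ and to $G[J]$, and use (3.1) and (3.2). We obtain
$$d(x)|\nabla u(x)|\le C\Big(\sup_{B_x}G[|\nabla u|^2]+\sup_{B_x}d^2|\nabla u|^2+|b|\,d(x)\Big),\tag{4.6}$$
with $C$ independent of $\eta$. Where $\psi>c_\eta$, Lemma 3 gives directly $d|\nabla u|\le C_\eta\psi$.

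Let $A=\sup d|\nabla u|\psi^{-2/3}$, which is finite because $u$ is smooth and $\psi\ge\vartheta d$. Everywhere,
$$d^2|\nabla u|^2\le(\eta A+C_\eta)\psi^{2/3}.$$
Lemma 4 and (4.6) give $A\le C\eta A+C'_\eta$. Fixing $\eta$ small, we get $A\lesssim1$.

Hence $d^2|\nabla u|^2\lesssim\psi^{4/3}$, and the second bound of Lemma 4 gives $G[|\nabla u|^2]\lesssim\psi$. By (4.6) and (3.2), $d|\nabla u|+v\lesssim\psi$.

Finally let $d\ge\varepsilon$. Then $v\lesssim\varepsilon\psi/d$, by (4.5) where $\psi\le c_\eta$ and by Lemma 3 elsewhere. Let $\vartheta\to0$. ∎

Let $\tilde V_i$ be a fixed smooth function that is locally constant near $\partial\mathcal D$ and equal to $V_i$ on it. Since $|V_i-\tilde V_i|\lesssim d$, replacing $V_i$ by $\tilde V_i$ in the definition of $b_i$ costs $O(\int d|J|)$. On the support of $\nabla\tilde V_i$ we have $v\lesssim\varepsilon^2$, and $u/|u|$ has degrees $n$. Therefore
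$$|b-n|\lesssim\int d|J|+\varepsilon^2(|b|+T),\qquad\int d|J|\lesssim|b|^2+T.\tag{4.7}$$

### 4.3. The potential energy of the bubbles

Put $v_\alpha=G_\kappa[|\nabla u|^2\mathbf 1_{C_\alpha}]$. By (3.2), $v\ge\sum_\alpha v_\alpha$. By (3.4) and (4.4), for $l\in\alpha$,
$$v_\alpha(x)=(2+o(1))\frac{T_\alpha d(x)}{|x-a_l|^2}\qquad\text{when }L^2T_\alpha\le|x-a_l|\le\varepsilon/L.\tag{4.8}$$
Let $\delta_{ll'}=|a_l-a_{l'}|+t_l+t_{l'}$. Integrate each product $v_\alpha v_{\alpha'}$ over a half-annulus on which (4.8) applies to both factors. This gives
$$\int_{\bigcup B(a_l,\varepsilon)}W\ge\frac{2\pi-o(1)}{\varepsilon^2}\sum_{l,l'}t_lt_{l'}\Big(\log\frac\varepsilon{\delta_{ll'}}-4\log L\Big)^+.\tag{4.9}$$

### 4.4. Proof of Theorem 2

It is enough to prove the conclusions along subsequences. Suppose $K\ge1$ and $t_1=T$. Since the limit bubble has modulus less than $1$,
$$\int_{B(a_1,T/2)}W\gtrsim T^2/\varepsilon^2.$$
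Take a chart at the projection of $a_1$, and use $X=\chi(|z|/R)z$ in (3.5). If the annulus $R\le|z|\le2R$ stays at distance $\gtrsim R$ from all the $a_l$, Proposition 1 gives
$$\int_{|z|<R}W\lesssim|b|^2R^2+T^2/R^2.\tag{4.10}$$
As there are only $K$ points, such an $R$ exists within a bounded factor of any prescribed small radius.

Let $n=0$. Then $b\to0$, and (4.7) gives $|b|\lesssim T$. With $R$ of order one we get $T^2/\varepsilon^2\lesssim T^2$, which is impossible. Thus $K=0$, $b=0$ and $\omega=0$, so $u$ is constant.

Let $n\ne0$ and take $R\approx\sqrt T$. Then $T^2/\varepsilon^2\lesssim T$, so $T\lesssim\varepsilon^2$. Now (4.8) holds on a half-annulus inside $\{|z|<R\}$ whose radii have logarithmic ratio at least $L/2$. Thus $T^2L/\varepsilon^2\lesssim T$, that is,
$$T\lesssim\lambda.\tag{4.11}$$
By (4.1), a point where $|u|<1/2$ has $\psi_l\gtrsim1$ for some $l$. It therefore has $d\lesssim T$. ∎

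### 4.5. Estimates away from the vortices

Let $\mathcal U=\bigcup_lB(a_l,\varepsilon L^2)$. Where all $\delta_l\ge\varepsilon$, (4.11) gives $\omega\lesssim1$, hence $v\lesssim\varepsilon$ and $-\Delta v+v/\varepsilon^2\lesssim1$. Apply the comparison principle on balls of radius comparable to $\varepsilon L^2$, and then the gradient estimate at scale $\varepsilon$. Both are valid up to the boundary, where $v=0$. Since $|J|\le|\nabla v||\nabla u|/|u|$, we obtain
$$v\lesssim\varepsilon^2,\qquad|\nabla v|+|J|\lesssim\varepsilon\qquad\text{outside }\mathcal U.\tag{4.12}$$
So $|J|\lesssim\varepsilon+\mathbf 1_{\mathcal U}+\sum t_l^2\delta_l^{-4}$. It follows that $\int\sqrt d\,|J|\lesssim\varepsilon$, and $|b-n|\lesssim\varepsilon$ by (4.7).

From (3.2), (3.3) and Lemma 4 we now get
$$v\lesssim\varepsilon d+\sum\psi_l,\qquad|h-h_b|\lesssim\varepsilon L^2d+\sum\psi_l,\tag{4.13}$$
and
$$\|\nabla(h-h_n)\|_{L^1}\lesssim\varepsilon,\qquad|\nabla(h-h_n)|\lesssim\varepsilon\ \text{ at any fixed distance from the }a_l^*.\tag{4.14}$$
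For the $L^1$ bound we used $\int|\nabla_xG(x,x')|\,dx\lesssim\sqrt{d(x')}$.

### 4.6. The sign of the vortices

**Proposition 2.** *Suppose that some $a_l$ converge to $x_*\in\Gamma_i$, and that all of them have the same sign $\sigma$. Then $\sigma j_n(x_*)\le0$.*

*Proof.* Let $t$ be the largest $t_l$ among these points, and take a chart at the projection of the corresponding point. Put
$$\hat h(z)=t^{-1/2}(h-h|_{\Gamma_i})(\sqrt t\,z),\qquad\hat v(z)=t^{-1/2}v(\sqrt t\,z).$$
Each rescaled point tends to a real number $z_l$ or to infinity. Let $\mu=\lim\sum t_l/t\ge1$, the sum being over the points with finite limits. The other points contribute $o(1)$ to $\omega$ on bounded sets of the rescaled plane.

Locally away from the $z_l$, Proposition 1 bounds $\nabla\hat h$ and $\nabla\hat v$. It also gives $|\Delta\hat h|+|\Delta\hat v|\lesssim\sqrt t+t/\varepsilon^2\to0$ and $W\lesssim t/\varepsilon^2\to0$. Thus $\hat h$ and $\hat v$ converge in $C^1_{\rm loc}(\overline{\mathbb H}\setminus\{z_l\})$ to harmonic functions $h_\infty$ and $v_\infty$ vanishing on the axis.

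By (4.13), both $h_\infty+j_n(x_*)y$ and $v_\infty$ are $O(\sum y/|z-z_l|^2)$. By (4.4), $\int_{|z|<A}y\Delta\hat h\to2\pi\sigma\mu$ for large $A$. Odd reflection and Green's formula then give, at infinity,
$$h_\infty=-j_n(x_*)\,y-2\sigma\mu\frac y{|z|^2}+O(|z|^{-2}),\qquad v_\infty=O(|z|^{-1}),$$
with the corresponding expansions of the gradients.

Use $X=\chi(|z|/A)z$ in the rescaled form of (3.5). The right side has nonnegative lower limit, because $W\to0$ on the support of $\nabla\chi(|z|/A)$. The left side tends to an average over $A\le r\le2A$ of
$$\frac{r^2}2\int_0^\pi\big((\partial_rh_\infty)^2-r^{-2}(\partial_\theta h_\infty)^2\big)\,d\theta+O(A^{-2})=-2\pi\sigma\mu\,j_n(x_*)+O(A^{-1}).$$
Let $A\to\infty$. ∎

## 5. The energy cost of the vortices

For $u\in\mathcal J$ put $w=u/u_n$ and $v_0=\varepsilon^2|\nabla h_n|^2/2$. Expanding $|\nabla(u_nw)|^2$ and completing a square gives
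$$E_\varepsilon(u)=E_*(n)+\frac12\int|\nabla w|^2+\int\nabla^\perp h_n\cdot(w\times\nabla w)+\frac1{\varepsilon^2}\int(v-v_0)^2.\tag{5.1}$$
If $f$ is Lipschitz and equals a constant $f_i$ on each $\Gamma_i$, then
$$\int\nabla^\perp f\cdot(w\times\nabla w)=2\pi\sum_if_i\deg_iw-2\int f\,Jw.\tag{5.2}$$

**Lemma 6.** $\displaystyle m_\varepsilon(P,n)\le E_*(n)+\pi|k|-\frac\pi2\lambda\sum_i|k_i|(M_i^+)^2+o(\lambda)$.

*Proof.* Fix $|k_i|$ distinct points $x_l$ on each $\Gamma_i$, with $\sigma_l=\operatorname{sgn}k_i$, and fix numbers $\theta_l>0$. Put $t=\theta_l\lambda$. In a chart at $x_l$, let $B=(z-it)/(z+it)$ and
$$w_l=B\ \text{ for }|z|\le\varepsilon,\qquad w_l=\exp\big(\chi(|z|/\varepsilon)\log B\big)\ \text{ for }|z|\geq\varepsilon,$$
with the principal logarithm. Extend $w_l$ by $1$, and conjugate it if $\sigma_l=-1$. Then $w_l\in\mathcal J$ has degree $\sigma_l$ on $\Gamma_i$.

Its Dirichlet energy is at most $\pi+Ct^2/\varepsilon^2=\pi+o(\lambda)$. Near $x_l$ we have $h_n-h_n|_{\Gamma_i}=-(j_n(x_l)+o(1))y$. So by (5.2) and (4.3), the linear term in (5.1) is $2\pi\sigma_lj_n(x_l)t+o(\lambda)$. For $|z|\le\varepsilon$ we have $v=2ty/|z+it|^2$. Hence the last term of (5.1), restricted to $|z|\le2\varepsilon$, is $(2\pi+o(1))t^2L/\varepsilon^2$.

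Let $\eta(x)=\min(1,\operatorname{dist}(x,\Sigma)/\varepsilon)$, where $\Sigma$ is the union of $\partial\mathcal D$ and the half-discs $|z|\le2\varepsilon$. Set $w=\sqrt{1-2\eta v_0}\,\prod w_l$. The region outside the half-discs contributes $O(\varepsilon^3)$ to the three integrals in (5.1).

Since $w\rightharpoonup1$, we have $u_nw\in\mathcal J_P^n$ for small $\varepsilon$. Its energy is at most
$$E_*(n)+\pi|k|+2\pi\lambda\sum_l\big(\theta_l^2+\sigma_lj_n(x_l)\theta_l\big)+o(\lambda).$$
Take the infimum over the $x_l$ and the $\theta_l$. ∎

For the lower bound, fix a smooth function $\Xi$ with $|\Xi|\le1$ and $\Xi=\operatorname{sgn}k_i$ near $\Gamma_i$. Put
$$\mathcal R=\int\Big(\frac12|\nabla w|^2-\Xi\,Jw\Big).$$
The integrand is nonnegative, and it equals $2|\bar\partial w|^2$ where $\Xi=1$.

**Lemma 7.** *Let $u$ be a sequence of solutions with bulk degree $n\neq0$, with $\deg u=n+k$, and with $E_\varepsilon(u)\le I(n)+\pi|k|+1$. Then $K=|k|$, and exactly $|k_i|$ points $a_l$ converge to $\Gamma_i$, all with sign $\operatorname{sgn}k_i$. Along a subsequence, let*
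$$\theta_l=\lim\frac{t_l}\lambda,\qquad c_{ll'}=\lim\min\Big\{1,\frac1L\Big(\log\frac\varepsilon{\delta_{ll'}}\Big)^+\Big\}.$$
*Then*
$$E_\varepsilon(u)\ge E_*(n)+\pi|k|+\mathcal R+2\pi\lambda\Big[\sum_l\big(\theta_l^2+\sigma_lj_n(a_l^*)\theta_l\big)+\sum_{l\ne l'}c_{ll'}\theta_l\theta_{l'}\Big]-o(\lambda).\tag{5.3}$$

*Proof.* The first assertions follow from (4.2).

Let $s=2\varepsilon L^2$, so that $\mathcal U\subset\{d<s\}$. On $\{d\ge s\}$ the map $w$ has no zeros and has zero degrees. So $w=|w|e^{i\varphi}$ there, with $\varphi$ single valued. By (4.12) and (4.14), $\|\nabla\varphi\|_{L^1}\lesssim\varepsilon$. If $f$ is uniformly Lipschitz and constant on each component of $\{d\le s\}$, then $\int\nabla^\perp f\cdot\nabla\varphi=0$. Consequently
$$\int\nabla^\perp f\cdot(w\times\nabla w)=-2\int v\,\nabla^\perp f\cdot\nabla\varphi=O(\varepsilon^3).\tag{5.4}$$
Taking $f=\Xi$ in (5.2) and (5.4) gives
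$$\frac12\int|\nabla w|^2=\pi|k|+\mathcal R+O(\varepsilon^3).$$

Next let $f_1=(h_n-h_n|_{\Gamma_i})\chi(d/s)$ near each $\Gamma_i$, and $f_1=0$ elsewhere. Apply (5.4) to $h_n-f_1$ and (5.2) to $f_1$. The linear term in (5.1) becomes $-2\int f_1Jw+O(\varepsilon^3)$.

Outside $\mathcal U$ we have $|Jw|\lesssim\varepsilon$, which contributes $O(\varepsilon s^2)$. In $\mathcal U$ we have $|Jw-Ju|\lesssim\omega$, which contributes $O(s^3+Ts)$. By Proposition 1 and (4.4), the part of $\mathcal U$ outside the cores contributes $O(s^3)+o(T)$. On the core containing $a_l$, $f_1=-(j_n(a_l^*)+o(1))d$. By (4.4), the linear term therefore equals
$$2\pi\sum_l\sigma_lj_n(a_l^*)t_l+o(\lambda).$$

Finally, $(v-v_0)^2\ge(1-\varepsilon)v^2-v_0^2/\varepsilon$. So the last term of (5.1) is at least $(1-\varepsilon)\int_{\bigcup B(a_l,\varepsilon)}W-O(\varepsilon^3)$. Apply (4.9), noting that $c_{ll}=1$ when $\theta_l>0$. ∎

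## 6. Proof of Theorem 4 and of Theorem 1(i)–(iii)

If $n=0$, Theorem 2 shows that the map $u$ of Lemma 2 is constant. So $m_\varepsilon(P,0)=\pi|k|$, and it is attained only when $k=0$. From now on $n\ne0$.

Take any sequence $\varepsilon\to0$, and let $u$ be as in Lemma 2. Along a subsequence, $\deg u=n+k'$ is fixed. By (2.1) and (4.2),
$$|k'|+|k-k'|\le|k|.$$
So each $k_i'$ lies between $0$ and $k_i$, and $E_\varepsilon(u)\le I(n)+\pi|k'|$. Lemma 7 applies with $k'$.

For a point converging to $\Gamma_i$,
$$\theta_l^2+\sigma_lj_n(a_l^*)\theta_l\ge-(M_i^+)^2/4.\tag{6.1}$$
Together with (2.1), this gives
$$m_\varepsilon(P,n)\ge E_*(n)+\pi|k|-\frac\pi2\lambda\sum_i|k_i'|(M_i^+)^2-o(\lambda).$$
Comparison with Lemma 6 shows that $k_i'=k_i$ whenever $M_i>0$. This proves Theorem 4. Under the hypothesis of (i) it gives $k'=k$, so $u$ is a minimizer in $\mathcal J_P^n$. This proves (i).

Now consider any sequence of minimizers. Lemmas 2 and 7 apply to it. If $k_i\neq0$, then Proposition 2 gives a point of $\Gamma_i$ where $\operatorname{sgn}(k_i)j_n\le0$. So $M_i\ge0$, which proves (ii).

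In case (i), comparing (5.3) with Lemma 6 forces equality in (6.1) and the vanishing of the other nonnegative terms. For $a_l^*\in\Gamma_i$ we obtain
$$\theta_l=\frac{M_i}2,\qquad-\sigma_lj_n(a_l^*)=M_i,\qquad\mathcal R=o(\lambda),\qquad\delta_{ll'}\ge\varepsilon^{1+o(1)}\quad(l\ne l').\tag{6.2}$$
In particular $\delta_{ll'}\gg T$, so each bubble has degree $\pm1$. By $C^1$ convergence, each bubble contains exactly one zero of $u$. This zero is nondegenerate, has degree $\sigma_l$, and lies at distance $o(t_l)$ from $a_l$. By (4.1) there are no other zeros. This proves (iii). ∎

## 7. Proof of Theorem 1(iv)

Conjugating $u$ if necessary, assume $k_i>0$, and write $M=M_i$. Take a chart at $x_*$. After composing it with a real cubic polynomial, we may assume $|\Phi'(x)|=1+O(x^3)$ on the axis. Then
$$\partial_x\gamma=O(x^2+y),\qquad\partial_x\partial_yh_n(x,0)=-\beta x+O(x^2).\tag{7.1}$$
Let $x_1<\dots<x_Q$ be the real parts of the zeros in the chart. Their gaps are at least $\varepsilon^{1+o(1)}$ by (6.2), and $s_l=(1+o(1))x_l+O(\lambda)$.

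For a radius $s$, put $\zeta_l=\chi(|z-x_l|/s)$. We shall use $s=\varepsilon^{11/10}$ and $s=\varepsilon^{19/20}$, in each case with $s$ much smaller than the gaps. Proposition 1, (4.4), (4.13) and (6.2) then give
$$\mu_l:=2\int_{B(x_l,s)}yJ=(\pi M+o(1))\lambda,\qquad\int\zeta_l\,(W+y\omega^2)\lesssim\lambda.\tag{7.2}$$

Let $G^\kappa$ denote the Dirichlet Green operator of $-\Delta+\kappa^2$ in $\mathbb H$, and put
$$\Psi(r)=\int_0^\infty\xi^2e^{-\sqrt{\xi^2+r^2}}\,d\xi .$$
Then $\Psi(0)=2$ and $\Psi(0)-\Psi(r)\gtrsim\min(1,r^2)$. The next lemma is proved in Appendix B.

**Lemma 8.** *Let the gaps between the $x_l$ be at least $8s$, with $s\ge\varepsilon^2$. Let $f$ be bounded and supported in the unit half-disc, and put $f_l=f\mathbf 1_{B(x_l,s)}$. Assume $\int y|f_l|\lesssim\lambda$, and $|f|\le B$ outside these discs. Then, uniformly in $\kappa\ge0$,*
$$\int\zeta_l\,f\,\partial_xG^\kappa[f]=-\sum_{l'\ne l}F_{ll'}+O\big(BL(\lambda+Bs^3)\big).$$
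*Here $F_{ll'}=-F_{l'l}$ and, for $r=x_l-x_{l'}>0$,*
$$F_{ll'}=\frac1{\pi r^3}\Big[\Psi(\kappa r)\int yf_l\int yf_{l'}+O(\lambda^2s/r)\Big].$$

### 7.1. The gaps exceed $\varepsilon^{9/10}$

Suppose $x_{p+1}-x_p\le\varepsilon^{9/10}$, and take $s=\varepsilon^{11/10}$. Choose $R\approx\sqrt\varepsilon$ such that no $x_l$ satisfies $R/2\le|x_l-x_p|\le4R$. In this step we keep only the indices with $|x_l-x_p|<R/2$. Set
$$\eta=\chi(|z-x_p|/R),\qquad\gamma_1=\gamma(x_p),\qquad\kappa_1^2=2\gamma_1/\varepsilon^2,$$
$$f=(-\Delta+\kappa_1^2)(\eta v),\qquad g=\Delta\big(\eta(h-h|_{\Gamma_i})\big).$$
Thus $\eta v=G^{\kappa_1}[f]$ and $\eta(h-h|_{\Gamma_i})=-G^0[g]$. Where $\eta=1$, we have $g=2J$ and
$$f-g=4|\bar\partial u|^2+4\gamma W+2(\gamma_1-\gamma)v/\varepsilon^2,\qquad|\gamma_1-\gamma|\lesssim\sqrt\varepsilon.\tag{7.3}$$
On the support of $\eta$ and outside the discs $B(x_l,s)$, we have $\omega\lesssim\varepsilon^{-1/5}$, and $v\lesssim\varepsilon^{9/10}$ by (4.13). Hence $|f|+|g|\lesssim\varepsilon^{-3/5}$ there.

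On each disc, $\int|\bar\partial u|^2\lesssim\mathcal R+s^2\lesssim\lambda$. Using also (4.13) and (7.2) in (7.3), we get
$$\int yf_l=\mu_l\big(1+O(\sqrt\varepsilon)\big),\qquad\int y(|f_l|+|g_l|)\lesssim\lambda .$$

Take $X=\zeta_le_1$ in (3.5) and integrate by parts. There is no boundary term, since $\partial_xv=\partial_xh=0$ on the axis. We find
$$\int\zeta_l(f\,\partial_xv+g\,\partial_xh)=-2\int v\,S[u]:DX+\int W\big((\gamma-\gamma_1)\partial_x\zeta_l+\zeta_l\partial_x\gamma\big).$$
By the preceding bounds, the right side is $O(\varepsilon^{8/5}+\varepsilon^{7/5}+\lambda)$.

Apply Lemma 8 to $f$ and to $g$, with $B\approx\varepsilon^{-3/5}$, and sum over $l>p$. The terms with both indices greater than $p$ cancel. Writing $r_{ll'}=x_l-x_{l'}$, we obtain
$$\sum_{l'\le p<l}\frac{\mu_l\mu_{l'}}{\pi r_{ll'}^3}\Big(\Psi(0)-\Psi(\kappa_1r_{ll'})+O(\varepsilon^{1/20})\Big)=O(\varepsilon^{7/5}).$$
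Since $r_{ll'}\ge\varepsilon^{1+o(1)}$, each bracket is at least $\varepsilon^{o(1)}$. So all terms are positive, and the term $(l,l')=(p+1,p)$ is at least $\varepsilon^{13/10+o(1)}$. This is a contradiction.

### 7.2. The balance of forces

Now take $s=\varepsilon^{19/20}$. On the support of $\nabla\zeta_l$, (4.12) gives $S[u]=-S[h]+O(\varepsilon^2)$ and $W\lesssim\varepsilon^2$. Using $X=\zeta_le_1$ in (3.5), together with (7.1) and (7.2), we get
$$2\int\zeta_l\,J\,\partial_xh=O\big(\varepsilon^2s+\lambda(x_l^2+s)\big).\tag{7.4}$$

Let $\tilde h$ be $h-h_n$ minus its value on $\Gamma_i$. Let $\eta$ be a fixed radial cut-off, equal to $1$ near $x_*$, whose support avoids the other limit points. Put $g=\Delta(\eta\tilde h)$. Then $g=2J$ near $x_*$. By (4.12) and (4.14), $|g|\lesssim\varepsilon$ outside the discs $B(x_l,s)$. Lemma 8 with $\kappa=0$ gives
$$2\int\zeta_l\,J\,\partial_x\tilde h=\sum_{l'\ne l}F_{ll'}+O(\varepsilon L\lambda),\qquad F_{ll'}=-F_{l'l}=\frac{(2+o(1))\mu_l\mu_{l'}}{\pi(x_l-x_{l'})^3}.$$
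On the support of $\zeta_l$, (7.1) gives $\partial_xh_n=y(-\beta x_l+O(x_l^2+s))$. Inserting both facts in (7.4) yields
$$(\beta+o(1))\mu_lx_l=\sum_{l'\ne l}F_{ll'}+o(\lambda^{5/4}).$$
Put $x_l=(M\lambda/\beta)^{1/4}X_l$. By (7.2),
$$(1+o(1))X_l=\sum_{l'\ne l}\hat F_{ll'}+o(1),\qquad\hat F_{ll'}=-\hat F_{l'l}=\frac{2+o(1)}{(X_l-X_{l'})^3}.\tag{7.5}$$

### 7.3. Conclusion

For $0\le p<Q$, summing (7.5) over $l>p$ gives
$$\sum_{l>p}(1+o(1))X_l=\sum_{l'\le p<l}\hat F_{ll'}+o(1).\tag{7.6}$$
Suppose $X_Q\to+\infty$. Along a subsequence, let $p$ be least such that $X_Q-X_{p+1}$ stays bounded. Then the left side of (7.6) tends to infinity and the right side tends to zero, which is impossible. In the same way $X_1$ is bounded below. Now (7.6) bounds each gap from below.

Every limit of $(X_l)$ therefore solves $X_l=2\sum_{l'\ne l}(X_l-X_{l'})^{-3}$. It is thus a critical point, on the convex set $\{X_1<\dots<X_Q\}$, of the strictly convex function
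$$\sum_lX_l^2+2\sum_{l<l'}\frac1{(X_l-X_{l'})^2}=Q(Q-1)+\sum_l\Big(X_l-\sum_{l'\ne l}\frac1{X_l-X_{l'}}\Big)^2 .$$
The equation $H_Q''-2\xi H_Q'+2QH_Q=0$ shows that every square on the right vanishes at the zeros of $H_Q$. These zeros therefore form the unique critical point, and $X_l\to\xi_l$. ∎

## Appendix A. Proof of Lemma 4

This is an estimate of Forelli–Rudin type. Let $\rho(x,x')=|x-x'|+d(x)+d(x')$. It satisfies the triangle inequality, and $\rho(\cdot,a)\approx\delta_a$. Put $t=d(a)$ and $R=\rho(x,a)$, and let $s\in\{2/3,4/3\}$.

By (3.3), the ball $B(x,d(x)/2)$ contributes $O(\psi_a(x)^s)$ to $G[\psi_a^sd^{-2}](x)$. The rest contributes at most a constant times
$$d(x)\,t^s\int\frac{d(x')^{s-1}}{\rho(x,x')^2\,\rho(x',a)^{2s}}\,dx'.$$
Split the integral into the regions $\{\rho(x',a)\le R/2\}$ and $\{\rho(x,x')>2R\}$ and the remainder. Sum dyadically, using $\int_{\rho(\cdot,z)\le r}d^{s-1}\lesssim r^{s+1}$. The integral is bounded by a constant times
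$$R^{-2}\int_{t/2}^Rr^{-s}\,dr+R^{-s-1}+R^{-2s}\int_{d(x)/2}^{2R}r^{s-2}\,dr .$$
For $s=2/3$ this is $O(R^{-2s}d(x)^{s-1})$. For $s=4/3$ it is $O(R^{-2}t^{1-s})$. Multiplying by $d(x)t^s$ gives the two bounds. ∎

## Appendix B. Proof of Lemma 8

Write $G^\kappa=\int_0^\infty e^{-\kappa^2\tau}p_\tau\,d\tau$, where $p_\tau$ is the Dirichlet heat kernel of $\mathbb H$. The sign of $\partial_xp_\tau(z,z')$ is that of $x'-x$. Hence
$$|\partial_xG^\kappa(z,z')|\le|\partial_xG^0(z,z')|\lesssim\frac y{|z-z'|^2}.$$
The kernel $\partial_xG^\kappa$ is antisymmetric in $(z,z')$. So the integral in the lemma equals
$$\frac12\iint\mathcal K(z,z')f(z)f(z'),\qquad\mathcal K=\big(\zeta_l(z)-\zeta_l(z')\big)\partial_xG^\kappa(z,z').$$
The kernel $\mathcal K$ is symmetric. Since $|\zeta_l(z)-\zeta_l(z')|\lesssim\min(1,|z-z'|/s)$, it satisfies $\int_{|z'|<1}|\mathcal K|\,dz'\lesssim yL$.

Write $f=f_0+\sum f_{l'}$. The terms containing $f_0$ once are $O(BL\lambda)$. The term containing it twice is $O(B^2Ls^3)$, because one variable must lie in the support of $\zeta_l$. Among the other terms, only the pairs $(l,l')$ and $(l',l)$ with $l'\ne l$ survive. They give $-F_{ll'}$, where
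$$F_{ll'}=-\iint f_l(z)f_{l'}(z')\,\partial_xG^\kappa(z,z').$$

For $x>x'$, the sine transform gives
$$-\partial_xG^\kappa(z,z')=\frac1\pi\int_0^\infty\sin(\xi y)\sin(\xi y')\,e^{-(x-x')\sqrt{\xi^2+\kappa^2}}\,d\xi .$$
On the two discs, $\sin(\xi y)\sin(\xi y')=\xi^2yy'(1+O(\xi^2s^2))$. Replacing $x-x'$ by $r$ changes the exponential by $O((s/r)e^{-r\xi/2})$, uniformly in $\kappa$. Therefore
$$-\partial_xG^\kappa(z,z')=\frac{yy'}{\pi r^3}\big(\Psi(\kappa r)+O(s/r)\big),$$
and the formula for $F_{ll'}$ follows. ∎
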